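# Estimators with values in the model uniformly minimize distribution variance only in exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vos and Wu showed that, under existence hypotheses, the maximum likelihood estimator (MLE) in an exponential family is the uniformly minimum distribution variance unbiased (UMV†U) estimator. We remove these hypotheses and prove a converse. For an exponential family with no regularity assumptions and any sample size, we find the infimum of the distribution variance and a necessary and sufficient condition for it to be attained. Conversely, if a smooth model has a UMV†U estimator with values in the model for infinitely many sample sizes, then it is an exponential family. On finite sample spaces the converse has no further conditions. Under moment conditions it also holds for models on countable spaces, curved exponential families and location families. Examples show that it fails if the estimator may leave the model or if only finitely many sample sizes are used.

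## 1. Introduction

Wu and Vos [16] treat an estimator as a random distribution and measure its error by the Kullback–Leibler (KL) divergence from the estimate to the truth. This gives parameter-free notions of bias and variance. Vos and Wu [14, Theorem 4.2] prove that in an exponential family the MLE is the unique UMV†U estimator. They assume that the MLE, or an extension of it to the boundary of the family, exists almost surely. They also require competing estimators to have an extended projection onto the family. They motivate the restriction to exponential families by the Darmois–Koopman–Pitman theorem, but do not prove a converse.

In this paper we ask exactly when such an optimal estimator exists. Theorem 3.1 settles this within exponential families. It combines the Rao–Blackwell argument of [14] with the convex cores and information projections of Csiszár and Matúš [5–7]. Our main result is the converse, Theorem 4.1, which applies to every estimator with values in the model and not only to the MLE. On a finite sample space the two theorems show that a closed, connected, smooth model has a UMV†U estimator with values in its closure, for infinitely many sample sizes, if and only if it is a full exponential family.

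The converse cannot be read off from classical unbiased estimation. Mattner [13] shows that the order statistic is generically complete in smooth parametric models, so the existence of optimal unbiased estimators does not by itself force exponential structure. The classical results in this direction assume attainment of the Cramér–Rao bound (Wijsman [15]) or concern special models (Bondesson [3], Kagan and Malinovsky [10]). Kamatsuka and Watanabe [11] recently proved Lehmann–Scheffé theorems for Bregman losses, assuming a complete sufficient statistic. They do not consider a converse.

Our proof uses an idea of Komaki [12] and Corcuera and Giummolè [4]: moving an efficient estimate out of a curved model lowers its risk at order $n^{-2}$. Their improved estimators are not required to be unbiased. Here a competitor must be exactly unbiased throughout the model, and no expansion of the given estimator is available in advance. We use two competitors, a version of the empirical distribution and the given estimator applied to a subsample. Unless the statistical curvature vanishes, mixing with one of them lowers the risk.

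Section 2 gives the definitions and a first-order condition for optimality. Exponential families are treated in Section 3, and the converse is proved in Section 4. Section 5 contains examples and Section 6 discusses what remains open.

## 2. Kullback–Leibler risk and distribution variance

Let $\mathbb X$ be a standard Borel space and let $\mathcal P$ be a family of mutually absolutely continuous distributions on it. An *estimator* is any Markov kernel $Q$ from $\mathbb X^n$ to $\mathbb X$, evaluated at an i.i.d. sample $X_1,\dots,X_n$. Write $D(R,P)=\int\log(dR/dP)\,dR$, with $D(R,P)=\infty$ unless $R\ll P$.

**Definition 2.1.** An estimator $Q$ is *distribution unbiased*, or simply *unbiased*, if for each $P\in\mathcal P$ the function $P'\mapsto E_PD(Q,P')$ on $\mathcal P$ is finite at $P$ and has its unique minimum there. This minimum is the *distribution variance* of $Q$ at $P$. An unbiased estimator is *UMV†U* if no unbiased estimator has a smaller distribution variance at any $P\in\mathcal P$.

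We use two standard facts. A random distribution $Q$ with mean measure $EQ$ satisfies, in $[0,\infty]$,

$$E\,D(Q,P)=E\,D(Q,EQ)+D(EQ,P);\tag{2.1}$$

see [16]. For a statistic $T$ and $\varepsilon>0$,

$$\varepsilon\int|T|\,dR\le D(R,P)+\log\int e^{\varepsilon|T|}\,dP.\tag{2.2}$$

We write $\mu(R)=\int T\,dR$ and $\bar T_n=n^{-1}\sum_iT(X_i)$.

**Lemma 2.1 (Mixtures).** *A finite mixture of unbiased estimators is unbiased. A UMV†U estimator is almost surely a symmetric function of the sample.*

*Proof.* For $\bar Q=\sum s_jQ_j$ with all $s_j>0$, equation (2.1) gives
$$D(\bar Q,P)=\sum s_jD(Q_j,P)-\sum s_jD(Q_j,\bar Q).$$
The last sum is bounded, does not depend on $P$, and is positive unless the $Q_j$ agree. This proves the first claim. Averaging over permutations of the sample proves the second. ∎

**Lemma 2.2 (First-order condition).** *Let $Q$ be UMV†U, let $Q'$ be unbiased, and let $P\in\mathcal P$. Let $N$ be an event on which $Q$ is equivalent to $P$ and $\log(dQ/dP)$ is $Q'$-integrable. Then*

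$$0\le E_P\Big[1_N\int\log\frac{dQ}{dP}\,d(Q'-Q)\Big]+E_P\big[1_{N^c}\{D(Q',P)-D(Q,P)\}\big].\tag{2.3}$$

*Proof.* Put $Q_s=(1-s)Q+sQ'$. By Lemma 2.1, the quotient $\{D(Q_s,P)-D(Q,P)\}/s$ has nonnegative expectation. By convexity it is at most $D(Q',P)-D(Q,P)$, and it decreases as $s\downarrow0$. On $N$ it equals
$$\frac{D(Q_s,Q)}s+\int\log\frac{dQ}{dP}\,d(Q'-Q).$$
There $D(Q',Q)<\infty$, so $D(Q_s,Q)/s\to0$ by dominated convergence. Monotone convergence now gives (2.3). ∎

## 3. Exponential family $\mathcal P$

### 3.1. Definitions and the projection property

Let $T$ take values in $\mathbb R^d$ and not be concentrated on a hyperplane under $P_0$. Put
$$\psi(\theta)=\log\int e^{\theta\cdot T}dP_0,\qquad dP_\theta=e^{\theta\cdot T-\psi(\theta)}dP_0.$$
In this section $\mathcal P=\{P_\theta:\theta\in\Theta_0\}$, where $\Theta_0$ is any subset of $\{\psi<\infty\}$ with nonempty interior. The family need not be full, regular or steep.

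Let $K$ be the set of means $\mu(R)$ of distributions $R\ll P_0$. We use the following results of Csiszár and Matúš [5]; see also [7, Section 2].

- The set $K$, called the convex core, is convex and has at most countably many faces.
- For each face $F$, the event $\{T\in\operatorname{cl}F\}$ has positive probability, and the restriction of $P_0$ to it has convex core $F$.
- Every $R\ll P_0$ with $\mu(R)\in F$ is concentrated on this event.

Each $t\in K$ lies in the relative interior $\operatorname{ri}F$ of exactly one face. Put $\psi_F(\vartheta)=\log\int_{T\in\operatorname{cl}F}e^{\vartheta\cdot T}dP_0$. The function $\vartheta\cdot t-\psi_F(\vartheta)$ attains its supremum $\psi_F^*(t)$ at a point that is unique up to directions orthogonal to $F$ [2, Theorem 9.13]. With this $\vartheta$, define
$$dR_t=1\{T\in\operatorname{cl}F\}\,e^{\vartheta\cdot T-\psi_F(\vartheta)}\,dP_0,\qquad \widehat P=R_{\bar T_n}.$$
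When $\bar T_n$ is interior to $K$, $\widehat P$ is the ordinary MLE in the full family. Finally, put
$$I_P(t)=\inf\{D(R,P):\mu(R)=t\},\qquad v_n(P)=E_PI_P(\bar T_n).$$
The function $I_P$ is convex, and it is infinite off $K$.

The identity in the next lemma is a form of the Pythagorean identity in [6]. We include a proof because we also need a measurable selection.

**Lemma 3.1 (Projection property).** *If $R\ll P_0$ and $\mu(R)=t$, then*
$$D(R,P_\theta)=I_{P_\theta}(t)+D(R,R_t).\tag{3.1}$$
*The map $t\mapsto R_t$ is measurable. For each $\varepsilon>0$ there is a measurable map $t\mapsto R_t^\varepsilon$ on $K$ such that $\mu(R_t^\varepsilon)=t$ and $D(R_t^\varepsilon,P_\theta)\le I_{P_\theta}(t)+\varepsilon$ for all $\theta$.*

*Proof.* Since $D(R,P_\theta)=D(R,P_0)-\theta\cdot t+\psi(\theta)$, we may take $\theta=0$. Let $t\in\operatorname{ri}F$. Integrating $\log(dR_t/dP_0)$ against $R$ gives $D(R,P_0)=\psi_F^*(t)+D(R,R_t)$.

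The restriction of $I_{P_0}$ to $F$ has convex conjugate $\psi_F$. This follows from the Gibbs variational formula, after truncating to $|T|\le j$ and letting $j\to\infty$. A proper convex function agrees with its biconjugate on the relative interior of the biconjugate's domain, which here is $\operatorname{ri}F$. Hence $I_{P_0}=\psi_F^*$ on $\operatorname{ri}F$, and (3.1) follows.

Both $\psi_F^*$ and its gradient, which is the maximizing $\vartheta$, are continuous on $\operatorname{ri}F$. There are countably many faces, so $t\mapsto R_t$ is measurable. Cover each $\operatorname{ri}F$ by countably many simplices on each of which $I_{P_0}$ varies by at most $\varepsilon/2$. At each vertex choose a distribution with that mean whose divergence is within $\varepsilon/2$ of the infimum. Let $R_t^\varepsilon$ be the barycentric mixture of these distributions in the first simplex containing $t$. ∎

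### 3.2. The minimum distribution variance

**Theorem 3.1 (Optimality in exponential families).** *Fix any $n\ge1$.*

*(a) If $Q$ is unbiased, then $\bar T_n\in K$ almost surely and*
$$E_PD(Q,P)=v_n(P)+E_PD(Q,\widehat P)\qquad\text{for all }P\in\mathcal P.\tag{3.2}$$

*(b) Unbiased estimators exist if and only if $v_n$ is finite on $\mathcal P$. In that case, for each $\varepsilon>0$, one of them has distribution variance at most $v_n+\varepsilon$ throughout $\mathcal P$.*

*(c) Suppose $v_n$ is finite on $\mathcal P$. If $\mu(\widehat P)=\bar T_n$ almost surely, then $\widehat P$ is the unique UMV†U estimator. Otherwise no unbiased estimator minimizes the distribution variance at even one $P$.*

*Proof.* (a) Let $\theta$ be interior to $\Theta_0$. By (2.2), $E_\theta\int|T|\,dQ<\infty$. The function
$$\vartheta\mapsto E_\theta D(Q,P_\vartheta)=E_\theta D(Q,P_\theta)-(\vartheta-\theta)\cdot E_\theta\mu(Q)+\psi(\vartheta)-\psi(\theta)$$
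is minimized at $\theta$. Hence $E_\theta\mu(Q)=\nabla\psi(\theta)=E_\theta\bar T_n$. Completeness and sufficiency give
$$E[\mu(Q)\mid\bar T_n]=\bar T_n\quad\text{almost surely}.\tag{3.3}$$
Thus $\bar Q=E[Q\mid\bar T_n]$ is dominated by $P_0$ and has mean $\bar T_n$, so $\bar T_n\in K$. Apply (2.1) conditionally, then (3.1), then (2.1) again:
$$\begin{aligned}E[D(Q,P)\mid\bar T_n]&=E[D(Q,\bar Q)\mid\bar T_n]+D(\bar Q,\widehat P)+I_P(\bar T_n)\\&=E[D(Q,\widehat P)\mid\bar T_n]+I_P(\bar T_n).\end{aligned}$$
Taking expectations proves (3.2).

(b) Necessity follows from (a). If $\mu(Q)=\bar T_n$, then
$$D(Q,P')=D(Q,P)+\frac1n\sum_i\log\frac{dP}{dP'}(X_i).\tag{3.4}$$
The last term has expectation $D(P,P')$ under $P$. Such a $Q$ is therefore unbiased whenever its risk is finite. Take $Q=R^\varepsilon_{\bar T_n}$.

(c) If $\mu(\widehat P)=\bar T_n$, then $\widehat P$ has risk $v_n$ by (3.1) and is unbiased by (3.4). Optimality and uniqueness follow from (3.2). Conversely, by (a) and (b), an estimator that is optimal at one $P$ equals $\widehat P$ almost surely. Then (3.3) gives $\mu(\widehat P)=\bar T_n$. ∎

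The extended MLE of [14] is a distribution $\bar P$ with $\mu(\bar P)=\bar T_n$ and $\inf_{P\in\mathcal P}D(\bar P,P)=0$. By (3.1), it equals $\widehat P$ whenever it exists. The robustness to misspecification considered in [14] also needs no existence hypothesis.

**Corollary 3.1 (Misspecified models).** *Let $R_0\ll P_0$ have the same mean as $P=P_\theta$, where $\theta$ is interior to $\Theta_0$. Suppose that for every distribution $R$ with $dR/dR_0$ uniformly close enough to 1, the function $P'\mapsto E_RD(Q,P')$ has a finite minimum at the member of $\mathcal P$ with mean $\mu(R)$. Then*
$$E_{R_0}D(Q,P)=E_{R_0}I_P(\bar T_n)+E_{R_0}D(Q,\widehat P).$$

*Proof.* As before, $E_R\mu(Q)=\mu(R)$. Let $\varphi$ be the symmetrization of $\mu(Q)-\bar T_n$. The homogeneous polynomial $r\mapsto\int\varphi\prod_ir(x_i)\,dR_0^n$ vanishes for bounded $r$ near 1, and hence for all bounded $r$. Polarization gives $\varphi=0$ almost everywhere. Thus (3.3) holds under $R_0$, and the rest of the proof of (a) applies. ∎

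## 4. Smooth model $\mathcal P$ and the converse

### 4.1. Definitions and curvature

**Definition 4.1.** The family $\mathcal P$ is a *smooth model* of dimension $d\ge1$ if it is connected in variation distance and each member $P_{\theta_0}$ has a neighborhood in $\mathcal P$ that is parameterized homeomorphically by an open subset of $\mathbb R^d$, with
$$\log\frac{dP_\theta}{dP_{\theta_0}}=\eta(\theta)\cdot T.\tag{4.1}$$
Here $T$ takes values in a separable Hilbert space, and $E_{\theta_0}e^{\varepsilon|T|}<\infty$ for some $\varepsilon>0$. The map $\eta$ is of class $C^5$ with $\eta(\theta_0)=0$, and the Fisher information $g=(g_{ij})$ is positive definite.

For a curved exponential family, (4.1) holds after the constant 1 is appended to the canonical statistic. More generally, suppose the supremum over a ball of the $\theta$-derivatives of $\log p_\theta(x)$, of orders $1,\dots,d+5$, has an exponential moment. Then (4.1) holds with $T(x)$ the function $\theta\mapsto\log\{p_\theta(x)/p_{\theta_0}(x)\}$ in the Sobolev space $H^{d+5}$, and $\eta(\theta)$ evaluation at $\theta$.

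We work in a neighborhood on which the exponential moments are uniform. Write $\mu(\theta)=\mu(P_\theta)$, sum over repeated indices, and let $(g^{ij})=g^{-1}$. Differentiation under the integral gives
$$\mu\cdot\partial_i\eta=0,\qquad \partial_j\mu\cdot\partial_i\eta=g_{ij}=-\mu\cdot\partial_{ij}\eta.$$
By (2.2), $|\mu(R)|\le C\{1+D(R,P_\theta)\}$. Also $D(R,P_\vartheta)=D(R,P_\theta)-\mu(R)\cdot\{\eta(\vartheta)-\eta(\theta)\}$. Hence every unbiased $Q$ satisfies
$$E_\theta\mu(Q)\cdot\partial_i\eta(\theta)=0.\tag{4.2}$$

Define
$$h_{ij}=\partial_{ij}\eta-(\partial_{ij}\eta\cdot\partial_k\mu)\,g^{kl}\partial_l\eta,\qquad h=g^{ij}h_{ij},$$
so that $h_{ij}\cdot\partial_k\mu=0$. Put
$$\gamma^2=g^{ik}g^{jl}\operatorname{Cov}_\theta(h_{ij}\cdot T,\,h_{kl}\cdot T),\qquad \rho=g^{ij}\,\partial_{ij}\mu\cdot h.$$
The quantity $\gamma$ is Efron's statistical curvature [8]. The quantity $\rho$ is the inner product of the mean exponential and mixture curvatures of Amari [1].

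If $\gamma\equiv0$, then $\mathcal P$ is an open subset of a $d$-dimensional exponential family. To see this, note that each $h_{ij}\cdot T$ is then constant. Modulo constants, the scores $\partial_i\eta\cdot T$ therefore solve a linear system of differential equations, and their span is locally independent of $\theta$. By connectedness, a single $d$-dimensional space contains all log likelihood ratios modulo constants. The resulting canonical parameter has a nonsingular derivative in $\theta$, so its range is open.

### 4.2. Proxies for the empirical distribution

The empirical distribution would be an unbiased competitor, but on a continuous space its risk is infinite. We need a substitute.

**Definition 4.2.** A *proxy* is a sequence of unbiased estimators $\widetilde Q_n$, defined for large $n$, with the following property. For every $\theta_0$ and $\delta>0$, uniformly on some neighborhood of $\theta_0$,
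$$E_\theta|\mu(\widetilde Q_n)-\bar T_n|^2=o(n^{-3}),\qquad E_\theta\big[\widetilde D_n1\{\widetilde D_n>\delta\}\big]=o(n^{-2}),\tag{4.3}$$
where $\widetilde D_n=D(\widetilde Q_n,P_\theta)$.

**Proposition 4.1 (Existence of proxies).** *A smooth model has a proxy in each of the following cases.*

*(a) The space $\mathbb X$ is countable and, under each $P\in\mathcal P$, $\log P\{X_1\}$ has a finite moment of some order greater than four.*

*(b) The model is a submanifold of the interior of the canonical parameter space of an exponential family and, for some $m_0$, $I_P(\bar T_{m_0})$ has a finite moment of some order greater than four under each $P\in\mathcal P$.*

*(c) The model is a location family $f(x-\theta)$ on $\mathbb R$, where $\log f$ has bounded continuous derivatives of orders 1 to 8 and $\log f(X_1-\theta)$ has all moments.*

*Proof.* We use the following consequence of Hoeffding's representation of a U-statistic as an average of block means, together with the Marcinkiewicz–Zygmund inequality. If $\bar Y$ is the U-statistic with a kernel $Y$ of degree $m$, then for $q\ge2$,
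$$E|\bar Y-EY|^q\le C_q\,\lfloor n/m\rfloor^{-q/2}E|Y|^q.\tag{4.4}$$

In case (a), let $\widetilde Q_n$ be the empirical distribution and let $Y_m=D(\widetilde Q_m,P_\theta)$. Note that $Y_m\le-m^{-1}\sum_i\log P_\theta\{X_i\}$. In case (b), let $\widetilde Q_n=R^{1/n}_{\bar T_n}$ and $Y_m=I_{P_\theta}(\bar T_m)$. In both cases $\mu(\widetilde Q_n)=\bar T_n$, and (3.4) gives unbiasedness. By convexity, $\widetilde D_n\le\bar Y+1/n$, where $\bar Y$ has kernel $Y_m$.

At $\theta_0$ the variables $Y_m$, for large $m$, are bounded in some $L^q$ with $q>4$. They tend to zero almost surely. In (a) this follows from the strong law and Fatou's lemma applied to the entropy. In (b) it follows from the continuity of $I_P$ at $\mu(P)$. Choose $m$ with $E_{\theta_0}Y_m<\delta/4$.

Replacing $\theta_0$ by $\theta$ changes $Y_m$ by $-\eta(\theta)\cdot\bar T_m$, and the likelihood ratio of $m$ observations tends to 1 in every $L^r$ as $\theta\to\theta_0$. Hence near $\theta_0$ we have $E_\theta Y_m<\delta/2$, and a moment of $Y_m$ of order greater than four is bounded. Now (4.4) gives (4.3).

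In case (c), put $b=n^{-4/5}$, let $U$ be uniform on $[-b,b]$, and let $\phi(v)=D(P_v,P_0)$. The function $\phi$ is smooth, has $\phi''(0)>0$, and is bounded away from zero outside each neighborhood of 0. For large $n$, therefore, $c\mapsto E\phi(c+U)$ has a unique minimizer $c_b=O(b^2)$. Let $\widetilde Q_n$ be the empirical distribution convolved with the law of $c_b+U$. Then
$$E_\theta D(\widetilde Q_n,P_\vartheta)-E_\theta D(\widetilde Q_n,P_\theta)=E\phi(c_b+U+\theta-\vartheta)-E\phi(c_b+U),$$
so $\widetilde Q_n$ is unbiased. The Sobolev-valued map $x\mapsto T(x)$ has two bounded derivatives, so $|\mu(\widetilde Q_n)-\bar T_n|=O(b^2)=o(n^{-3/2})$.

For the second part of (4.3) we may take $\theta=0$. Let $\hat f$ be the density obtained by the same smoothing from $m=\lfloor n^{9/10}\rfloor$ observations, and put $Y=D(\hat f,f)$. Every $L^q$ norm of $Y$ is $O(\log n)$. With $\bar f=E\hat f=fe^{O(b)}$, equation (2.1) and Jensen's inequality give
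$$EY\le O(b)+\int\bar f\log\Big(1+\frac1{2mb\bar f}\Big).$$
This tends to zero by dominated convergence. Since $\widetilde D_n\le\bar Y$, (4.4) with $q$ large finishes the proof. ∎

### 4.3. Optimality forces an exponential family

Let $\overline{\mathcal P}$ be the closure of $\mathcal P$ in variation distance.

**Theorem 4.1 (Characterization of exponential families).** *Let $\mathcal P$ be a smooth model with a proxy. Suppose that for each $n$ in an infinite set there is a UMV†U estimator $Q_n$, and that*

*(i) $P(Q_n\notin\overline{\mathcal P})=o(n^{-2})$, locally uniformly in $P\in\mathcal P$;*

*(ii) for each such $n$, $E_PD(Q_n,P)^2$ is a locally bounded function of $P$.*

*Then $\mathcal P$ is an open subset of an exponential family.*

Condition (i) holds if $Q_n$ takes its values in the model. It also permits any convention for the MLE on a sufficiently rare event where the MLE fails to exist.

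*Proof.* Fix $\theta_0$. We show that $\gamma=0$ near $\theta_0$. Sample sizes are taken from the given infinite set, and $c,C$ denote positive constants.

*Step 1: localization.* For a vector $y$, put
$$z_i(\theta,y)=y\cdot\partial_i\eta(\theta),\qquad J_{ij}(\theta,y)=-y\cdot\partial_{ij}\eta(\theta).$$
By the implicit function theorem there are open balls $\mathcal U$ about $\theta_0$ and $\mathcal W$ about $\mu(\theta_0)$ with the following properties. The matrix $J$ is uniformly positive definite on $\mathcal U\times\mathcal W$. For $y\in\mathcal W$, the equation $z(\cdot,y)=0$ has a unique root $\hat\theta=\hat\theta(y)$ in $\mathcal U$, with bounded derivatives in $y$ up to order four. Moreover,
$$\{y-\mu(t)\}\cdot\{\eta(t)-\eta(\hat\theta)\}\le-c|t-\hat\theta|^2\qquad(t\in\mathcal U,\ y\in\mathcal W).\tag{4.5}$$
Inequality (4.5) holds because its left side and the $t$-gradient of that side vanish at $t=\hat\theta$, while the Hessian is close to $-2g(\theta_0)$.

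The members of $\overline{\mathcal P}$ close enough to $P_{\theta_0}$ lie in $\{P_t:t\in\mathcal U\}$. By Pinsker's inequality there are $\delta>0$ and a closed ball $\mathcal U_0\subset\mathcal U$ about $\theta_0$ such that all other members $R$ of $\overline{\mathcal P}$ satisfy $D(R,P_\theta)\ge2\delta$ for $\theta\in\mathcal U_0$. Shrink $\mathcal U_0$ so that $\mu(\mathcal U_0)\subset\mathcal W$ and so that (i) and (4.3) hold uniformly on it.

Let $\pi$ be the standard smooth bump density on $\mathcal U_0$. Then $w=1+|\nabla\log\pi|$ has all moments under $\pi$. From now on $E$ denotes expectation when $\theta$ is drawn from $\pi$ and the sample is drawn from $P_\theta$. Put $\bar\rho=E\rho$ and $\bar\gamma^2=E\gamma^2$, and write
$$y=\bar T_n,\qquad x=y-\mu(\theta),\qquad\tau_n=\mu(Q_n),\qquad D_n=D(Q_n,P_\theta).$$
Uniformly on $\mathcal U_0$, $E_\theta|x|^q=O(n^{-q/2})$ for every $q$. The complement of $G=\{y\in\mathcal W\}$ thus has probability $O(n^{-q})$ for every $q$. Optimality and (4.3) show that $E_\theta D_n$ is uniformly bounded.

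Let $N$ be the part of $G$ on which $Q_n=P_t$ for some $t\in\mathcal U$. Neither $N$ nor $t$ depends on $\theta$. Define
$$a_n=E[1_N|t-\hat\theta|^2],\qquad b_n=E[1_{N^c}(1+D_n)],$$
$$r_n=n^{-3/2}+a_n+\sqrt{a_n/n}+\sqrt n\,b_n.$$
Splitting according to whether $w\le\sqrt n$ gives
$$E\big[1_{N^c}\,w\,(1+|y|+|\tau_n|)\big]=O(\sqrt n\,b_n+n^{-2}).\tag{4.6}$$

*Step 2: integration by parts.* We integrate by parts against $\pi$, as in the van Trees inequality [9]. Put $\theta_s=\theta+s(\hat\theta-\theta)$ and
$$\bar J=\int_0^1J(\theta_s,y)\,ds,\qquad A^i(\theta,y)=(\bar J^{-1})^{ij}\int_0^1\partial_j\eta(\theta_s)\,ds.$$
Then $z=\bar J(\hat\theta-\theta)$, so $\eta(\hat\theta)-\eta(\theta)=z_iA^i$. The score of the sample is $nz$. For a vector statistic $V$ with $E[1_Nw|V|]<\infty$, integration by parts in $\theta$ for each fixed sample gives
$$E\big[1_NV\cdot\{\eta(\hat\theta)-\eta(\theta)\}\big]=-\frac1nE[1_NV\cdot B],\qquad B=\partial_iA^i+A^i\partial_i\log\pi.\tag{4.7}$$
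The function $B(\theta,y)$ and its first two derivatives in $y$ are $O(w)$.

At a point where $\hat\theta(y)=\theta$, the $\theta^i$-derivative of $\int_0^1\partial_j\eta(\theta_s)\,ds$ is $\frac12\partial_{ij}\eta$. At such points, therefore,
$$B=\tfrac12(J^{-1})^{ij}h_{ij}+\beta^i\partial_i\eta(\theta),\qquad\beta=O(w).\tag{4.8}$$
On $G$ we expand $B=B_0+B_1x+O(w|x|^2)$, where $B_0=B(\theta,\mu(\theta))=\frac12h+\beta^i\partial_i\eta$.

*Step 3: two expansions.* We claim that
$$E\big[\{\tau_n-\mu(\theta)\}\cdot h\big]=\frac{\bar\rho}{2n}+O(r_n),\tag{4.9}$$
$$E\big[1_N(y-\tau_n)\cdot B\big]=\frac{2\bar\gamma^2-\bar\rho}{4n}+O(r_n).\tag{4.10}$$

On $G$ we have $(\hat\theta-\theta)^i=g^{ij}\,x\cdot\partial_j\eta+O(|x|^2)$, and the linear term has covariance $g^{-1}/n$. Since $h\cdot\partial_i\mu=0$ at $\theta$, Taylor expansion gives
$$E\big[1_G\{\mu(\hat\theta)-\mu(\theta)\}\cdot h\big]=\frac{\bar\rho}{2n}+O(n^{-3/2}).$$
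For the same reason, on $N$,
$$|\{\mu(t)-\mu(\hat\theta)\}\cdot h|\le C|t-\hat\theta|\,(|t-\hat\theta|+|x|).$$
The event $N^c$ contributes $O(b_n)$. This proves (4.9).

For (4.10), first consider $B_0$. By (4.2), $E[(y-\tau_n)\cdot B_0]=-\frac12E[\{\tau_n-\mu(\theta)\}\cdot h]$. By (4.6) and (4.9), it follows that
$$E[1_N(y-\tau_n)\cdot B_0]=-\frac{\bar\rho}{4n}+O(r_n).$$
Next put $x^\perp=x-g^{ij}(x\cdot\partial_j\eta)\,\partial_i\mu$. On $N$ we have $y-\tau_n=x^\perp+O(|x|^2+|t-\hat\theta|)$. The Cauchy–Schwarz inequality and (4.6) give
$$E[1_N(y-\tau_n)\cdot(B-B_0)]=E[x^\perp\cdot B_1x]+O(r_n).$$
Given $\theta$, the vector $x^\perp$ is uncorrelated with each $x\cdot\partial_j\eta$. We may therefore replace $B_1x$ by $B_1x^\perp$.

Let $u$ be orthogonal to every $\partial_j\eta(\theta)$, and put $M_{ij}=u\cdot h_{ij}$. For small $s$ we have $\hat\theta(\mu(\theta)+su)=\theta$, and at this point $J=g-sM$. By (4.8),
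$$u\cdot B(\theta,\mu(\theta)+su)=\tfrac12\operatorname{tr}\{(g-sM)^{-1}M\}.$$
Differentiating at $s=0$ gives $u\cdot B_1u=\frac12\operatorname{tr}\{(g^{-1}M)^2\}$. For $u=x^\perp$ we have $M_{ij}=x\cdot h_{ij}$. Hence $E[x^\perp\cdot B_1x^\perp]=\bar\gamma^2/(2n)$, which proves (4.10).

*Step 4: mixing with the proxy.* Put
$$\Delta_n=E\big[1_N(y-\tau_n)\cdot\{\eta(t)-\eta(\theta)\}\big].$$
Split $\eta(t)-\eta(\theta)$ at $\eta(\hat\theta)$. By (4.5), (4.7) and (4.10),
$$\Delta_n\le-ca_n+\frac{\bar\rho-2\bar\gamma^2}{4n^2}+O(r_n/n).\tag{4.11}$$
Lemma 2.2 with $Q'=\widetilde Q_n$, integrated against $\pi$, gives
$$0\le\Delta_n+E\big[1_N\{\mu(\widetilde Q_n)-y\}\cdot\{\eta(t)-\eta(\theta)\}\big]+E[1_{N^c}(\widetilde D_n-D_n)].$$
By (4.3), the middle term is $o(n^{-3/2})\sqrt{a_n+1/n}=o(n^{-2}+a_n)$. By (i), outside an event of probability $o(n^{-2})$, the event $N^c$ implies $D_n\ge2\delta$. Together with (4.3), this bounds the last term above by $-cb_n+o(n^{-2})$. Finally, $r_n/n=O(n^{-5/2})+o(a_n+b_n)$. Combining these bounds, with a smaller $c$,
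$$c(a_n+b_n)\le\frac{\bar\rho-2\bar\gamma^2}{4n^2}+o(n^{-2}).$$
Consequently,
$$2\bar\gamma^2\le\bar\rho,\qquad a_n+b_n=O(n^{-2}),\qquad r_n=O(n^{-3/2}),\qquad\Delta_n\le Cn^{-2}.\tag{4.12}$$

*Step 5: mixing with a subsample estimate.* Fix $m$ in the given set and let $n\to\infty$. The estimator $Q'=Q_m(X_1,\dots,X_m)$ is unbiased. Let $\bar Z$ and $\bar D$ be the U-statistics with kernels $\tau_m-\bar T_m$ and $D_m$. By Lemma 2.1, $N$ and $t$ are symmetric functions of the sample. Lemma 2.2 and exchangeability therefore give
$$0\le\Delta_n+E\big[1_N\bar Z\cdot\{\eta(t)-\eta(\theta)\}\big]+E[1_{N^c}\bar D].\tag{4.13}$$

Put $\zeta(\theta)=E_\theta\tau_m-\mu(\theta)$. By (4.2), $\zeta\cdot\partial_i\eta=0$. By (ii), both kernels have bounded second moments on $\mathcal U_0$. Thus $\bar Z-\zeta$ and $\bar D-E_\theta D_m$ are $O(n^{-1/2})$ in $L^2$. It follows that
$$E[1_{N^c}\bar D]=O\big(b_n+\sqrt{b_n/n}\big)=O(n^{-3/2}).$$
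On $N$,
$$|\bar Z\cdot\{\eta(t)-\eta(\hat\theta)\}|\le C|t-\hat\theta|\,\big(|\bar Z-\zeta|+|t-\hat\theta|+|x|\big),$$
and by (4.12) the expectation of this over $N$ is also $O(n^{-3/2})$. Since $1_NB\to B_0$ in $L^2$, equation (4.7) gives
$$nE\big[1_N\bar Z\cdot\{\eta(\hat\theta)-\eta(\theta)\}\big]\longrightarrow-E[\zeta\cdot B_0]=-\tfrac12E[\zeta\cdot h].$$
Multiplying (4.13) by $n$ and passing to the limit yields $E[\zeta\cdot h]\le0$.

This holds for every $m$ in the given set. On the other hand, (4.9) and (4.12) give $E[\zeta\cdot h]=\bar\rho/(2m)+O(m^{-3/2})$. Hence $\bar\rho\le0$. By (4.12), $\bar\gamma^2=0$, so $\gamma$ vanishes on $\mathcal U_0$. ∎

**Corollary 4.1 (Finite sample spaces).** *Let $\mathbb X$ be finite. Let $\mathcal P$ be a connected embedded $C^5$ submanifold of positive dimension that is closed in the open probability simplex. The following are equivalent.*

1. *$\mathcal P$ is a full exponential family.*
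2. *For every $n$, an estimator that maximizes the likelihood over $\overline{\mathcal P}$ is UMV†U.*
3. *For infinitely many $n$, some estimator with values in $\overline{\mathcal P}$ is UMV†U.*

*Proof.* Under statement 1, $\widehat P$ has mean $\bar T_n$ and maximizes the likelihood over $\overline{\mathcal P}$ [2, pp. 154–156]. Theorem 3.1 then gives statement 2, which implies statement 3.

Assume statement 3. Proposition 4.1(a) applies and the loss is locally bounded, so all hypotheses of Theorem 4.1 hold. Thus $\mathcal P$ is both open and closed in a full exponential family, and so equals it. ∎

## 5. Examples

### 5.1. A regular family with no extended MLE

Let $\mathbb X=\{0,1,2,\dots\}\times\{0,1\}$ and $T(x,j)=(x,j)$. Give the point $(x,0)$ probability proportional to $e^{\theta_1x}/x!$, and the point $(x,1)$ probability proportional to $e^{\theta_1x+\theta_2}$, where $\theta_1<0$.

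This family is full and regular. Its three edges carry the Poisson, geometric and Bernoulli families, so $\mu(R_t)=t$ for every $t\in K$. Each member has finite entropy, so $v_n$ is finite. By Theorem 3.1, $\widehat P$ is UMV†U for every $n$.

With positive probability, all observations have $j=0$ and $\bar x>1$. Then $\widehat P$ is the Poisson distribution with mean $\bar x$ on the edge $j=0$. Every member of $\mathcal P$, conditioned on that edge, is Poisson with mean less than 1. The extended MLE of [14] therefore does not exist, and the theorem of [14] applies for no $n$.

### 5.2. A family that is not steep

Let $p_\theta(x)\propto x^{-3}e^{\theta x}$ for $x>1$ and $\theta\le0$. If $F$ is the distribution function of $P$, Chernoff's inequality gives $I_P(x)\le-\log\min\{F(x),1-F(x)\}$. Hence $v_1$ is finite, and so is every $v_n$ by convexity.

When $\bar X>2$, the MLE is $P_0$, whose mean is 2. By Theorem 3.1, unbiased estimators exist for every $n$, but none is optimal at any $\theta$. Thus even a complete sufficient statistic does not ensure that a UMV†U estimator exists.

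### 5.3. Logistic and Cauchy location families

Both families satisfy Proposition 4.1(c), and neither is exponential. The MLE lies between the smallest and largest observations. The divergence $D(P_t,P_\theta)$ grows linearly in $|t-\theta|$ for the logistic family and logarithmically for the Cauchy family, so condition (ii) holds. In each family, therefore, the MLE is UMV†U for at most finitely many $n$.

In the logistic family the MLE is unbiased for every $n$, because its error is symmetric and $v\mapsto D(P_v,P_0)$ is even and strictly convex. Exact unbiasedness of the MLE thus does not characterize exponential families.

### 5.4. Trinomial curves

Let $\mathbb X=\{1,2,3\}$. For an estimator $Q$, the map $H(p)=E_pQ-p$ on the simplex is a polynomial of degree at most $n$ whose coordinates sum to zero. Unbiasedness along a curve requires $H(p_\theta)\cdot\partial_\theta\log p_\theta=0$. Suppose this forces $H=0$. By completeness of the multinomial family, every unbiased estimator then symmetrizes to the empirical distribution, which is therefore UMV†U.

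*The estimator must stay in the model.* Take $p_\theta\propto(1,e^\theta,e^{\theta^2})$. The condition becomes $H_2(p_\theta)+2\theta H_3(p_\theta)=0$. The functions $\theta$, $e^\theta$ and $e^{\theta^2}$ are algebraically independent, so $H=0$. This curve is not an exponential family, yet it has a UMV†U estimator for every $n$. Condition (i) cannot be dropped.

*Infinitely many sample sizes are needed.* Fix $n_0$. The maps $H$ of degree at most $n_0$ form a finite-dimensional space. Hence finitely many conditions $H(p_j)\cdot u_j=0$, at distinct interior points $p_j$ and with nonconstant vectors $u_j$, force $H=0$.

Choose a smooth embedded curve that passes through each $p_j$ with score $u_j$, up to scale and an additive constant. Let it also pass through every interior empirical distribution of size at most $n_0$, and let both ends spiral out to the boundary of the simplex. For $n\le n_0$, the MLE over the closure of this curve is the empirical distribution, and it is UMV†U. The curve is not an exponential family.

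## 6. Discussion

Within exponential families, the existence of a UMV†U estimator is decided by the finiteness of $v_n$ and by whether $\widehat P$ reproduces the sample mean. Outside exponential families, the obstruction is curvature. Mixing with the empirical distribution or its proxy helps unless $2\bar\gamma^2\le\bar\rho$. Mixing with a subsample estimate helps unless $\bar\rho\le0$. Only a flat model satisfies both inequalities.

On finite sample spaces the characterization needs no side conditions. In general we assume that a proxy exists and that the loss has a locally bounded second moment. We have not shown that either assumption can be removed. The first open case is a continuous model that is neither a curved exponential family nor a location family, where smoothing the empirical distribution can destroy exact unbiasedness. It also remains to describe the models, such as the first curve of Section 5.4, that have UMV†U estimators with values outside the model.
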